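\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{introth}{Theorem}
\newtheorem{introex}[introth]{Example}
\newtheorem{introdefinition}[introth]{Definition}
\newenvironment{introdfn}{\begin{introdefinition}\rm}{\end{introdefinition}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\P{\mathbb P}\def\F{\mathbb F}
\def\cO{\mathcal O}\def\fS{\mathfrak S}\def\fA{\mathfrak A}
\numberwithin{equation}{section}

\begin{document}
\title[Wild Mathieu actions on Enriques surfaces]{Wild Mathieu actions on Enriques surfaces and the group $M_{10}$}
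\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic, the finite groups which have a Mathieu action on an Enriques surface. This removes the tameness assumption from the theorem of Mukai and Ohashi. In characteristic $2$ the maximal groups are $M_{10}$, $M_9.2$, $\fS_5$, $C_2\times\fA_4$ and $C_2\times C_4$. Thus seven groups are added to the $25$ of characteristic zero, and these seven occur only on supersingular surfaces. Seven groups are lost in characteristic $3$, and two in characteristic $5$. We also give the classification, again in every characteristic, when no condition is imposed on the bicanonical form.
\end{abstract}
\maketitle

Let $S$ be an Enriques surface over an algebraically closed field $k$ of characteristic $p\ge0$. Its $\ell$-adic cohomology has dimension $12$, and an automorphism $g$ has Lefschetz number $L(g)=2+\tr(g\mid\Num S)$. Following Mukai's theorem on $K3$ surfaces \cite{Mu}, Mukai and Ohashi \cite{MO} compared $L$ with the permutation character on twelve letters of the point stabilizer $M_{11}\subset M_{12}$:
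\begin{equation}\tag{$\ast$}
\begin{tabular}{c|cccccccc}
order&1&2&3&4&5&6&8&11\\\hline
character&12&4&3&4&2&1&2&1
\end{tabular}
\end{equation}

\begin{introdfn}
An action of a finite group $G$ on $S$ is {\it numerically Mathieu} if the order of each $g\in G$ appears in $(\ast)$ and $L(g)$ is the value listed there. It is {\it Mathieu} \cite{MO} if moreover it is {\it semi-symplectic}, that is, trivial on $H^0(2K_S)$.
\end{introdfn}

The main theorem of \cite{MO} says that, provided $p=0$ or $p\nmid|G|$, the group $G$ has a Mathieu action exactly when it is contained in one of
\begin{equation}\tag{$\ast\ast$}
\fA_6,\quad N_{72}=C_3^2{:}D_8,\quad\fS_5,\quad C_2\times\fA_4,\quad C_2\times C_4.
\end{equation}
These have $25$ nontrivial subgroups up to isomorphism. The wild actions in characteristics $2$, $3$ and $5$ are not classified there. In characteristic $2$, for instance, the theorem says nothing about groups of even order. Our main result has no assumption on $|G|$.

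\begin{introth}\label{main}
A finite group has a Mathieu action on some Enriques surface over $k$ if and only if it is isomorphic to a subgroup of a group in the corresponding row of the following table.
\[
\begin{array}{c|l|c}
p&\text{\rm maximal groups}&\text{\rm number of groups}\ne1\\\hline
0\text{ \rm or }\ge7&\fA_6,\ N_{72},\ \fS_5,\ C_2\times\fA_4,\ C_2\times C_4&25\\
5&\fA_6,\ N_{72},\ C_2\times\fA_4,\ C_2\times C_4&23\\
3&\fS_5,\ C_2\times\fA_4,\ C_2\times C_4&18\\
2&M_{10},\ M_9.2,\ \fS_5,\ C_2\times\fA_4,\ C_2\times C_4&32
\end{array}
\]
\end{introth}

Here $M_{10}=\fA_6.2$ and $M_9.2=C_3^2{:}SD_{16}$ have orders $720$ and $144$. Like $\fS_5$, they are maximal subgroups of $M_{11}$. Both act on the following surface.

\begin{introex}\label{ex}
Let $p=2$, and let $S$ be the quotient of
\[
X:\ (x_i+y_i)^2+x_{i-1}y_{i+1}+x_{i+1}y_{i-1}+x_{i-1}x_{i+1}=0\qquad(i\in\Z/3)
\]
in $\P^5$ by the action $(x:y)\mapsto(x:y+tx)$, $t^2=0$, of the group scheme $\boldsymbol\alpha_2$. Then $S$ is a smooth Enriques surface with Mathieu actions of $M_{10}$ and $M_9.2$ {\rm(\S\ref{ss:two})}.
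\end{introex}

The assumption on $H^0(2K_S)$ can be removed as well. The list of characteristic $2$ then turns out to be the general one.

\begin{introth}\label{main2}
A finite group $G$ has a numerically Mathieu action on some Enriques surface over $k$ if and only if the following two conditions hold.
\begin{enumerate}
\item $G$ is isomorphic to a subgroup of $M_{10}$, $M_9.2$, $\fS_5$, $C_2\times\fA_4$ or $C_2\times C_4$.
\item If $p=3$ then $9\nmid|G|$, and if $p=5$ then $G\not\simeq\fS_5$.
\end{enumerate}
\end{introth}

\begin{introth}\label{main3}
The groups which have a Mathieu action in characteristic $2$ but not in characteristic $0$ are
\[
C_8,\quad Q_8,\quad SD_{16},\quad C_3^2{:}C_8,\quad M_9=C_3^2{:}Q_8,\quad M_9.2,\quad M_{10}.
\]
An Enriques surface in characteristic $2$ with a numerically Mathieu action of one of them is supersingular.
\end{introth}

We do not determine the exact list for each of the three types of surfaces in characteristic $2$ separately.

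Over $\C$, all finite groups acting on Enriques surfaces were found by Brandhorst and Hofmann \cite{BH} with the help of a computer. Their list contains $M_{10}$ and $M_9.2$, whose actions there are not semi-symplectic. The complex action of $M_{10}$ goes back to \cite{KOZ} and \cite[Appendix B]{MO}, and complex automorphisms of order $8$ are studied in \cite{Oh}. For the analogous problem on $K3$ surfaces in positive characteristic see \cite{DK,OSch,WZ}. Example~\ref{ex} is a quotient of the kind introduced by Bombieri and Mumford \cite{BM}. We found it by degenerating the Hesse--Godeaux surface of \cite[\S2]{MO}, and we borrow from there the use of an adjugate matrix, of a Steiner system and of Mordell--Weil translations. Surfaces in characteristic $2$ with the same configuration of thirty rational curves were constructed in another way by Katsura and Kond\=o \cite{KK1}; see also \cite{Ko}. In odd characteristic the examples needed for Theorem~\ref{main} are already in \cite{MO}.

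Section~\ref{s:pre} collects facts on lattices and fibrations. The actions are constructed in Sections~\ref{s:M10} and~\ref{s:small}. In Section~\ref{s:wild} we exclude certain wild actions, the main cases being $D_{16}$ and $\SL_2(3)$ in characteristic $2$. Section~\ref{s:group} contains the group theory, and Section~\ref{s:proof} completes the proofs.

\medskip
\noindent{\bf Notation and conventions.}

The groups $C_n$, $D_n$, $Q_n$, $SD_n$ are cyclic, dihedral, generalized quaternion and semidihedral of order $n$. We write $A{:}B$ for a split extension in which $B$ acts faithfully on $A$, and $\Hol(C_5)=C_5{:}C_4$. The letter $\omega$ denotes a primitive cube root of unity.

Root lattices are negative definite. We put $N=\Num S$ and $H^*(S)=\Q\oplus N_\Q\oplus\Q$. The invariant lattice of a group $G$ is $N^G$, and its orthogonal complement is $N_G$. A {\it $(-2)$-curve} is a smooth rational curve. Isotropic vectors are taken nonzero and in the closure of the positive cone.

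\section{Invariant lattices and genus one fibrations}\label{s:pre}

We use the following results of \cite{MO}. A {\it small Mathieu representation} is a representation in characteristic zero whose character is given by $(\ast)$.

\begin{thm}[Mukai--Ohashi]\label{MO}
\leavevmode
\begin{enumerate}
\item If $p=0$ or $p\nmid|G|$, a group $G$ with a Mathieu action is contained in one of the groups $(\ast\ast)$, hence in $\fS_6$ {\rm\cite[Theorems 2, 7, 8]{MO}}.
\item Let $G$ have a small Mathieu representation. Then $|G|$ divides $2^4\cdot3^2\cdot5\cdot11$. If the invariant subspace has dimension $\ge3$, a $2$-Sylow subgroup embeds in $\fS_6$, and $G\not\simeq Q_{12}$, then $G$ is contained in one of the groups $(\ast\ast)$ {\rm\cite[Proposition 5.1, Theorem 7]{MO}}.
\item Mathieu actions exist for $\fS_5$ if $p\ne2,5$, for $\fA_6$ and $N_{72}$ if $p\ne2,3$, and for $C_2\times\fA_4$ and $C_2\times C_4$ if $p\ne2$ {\rm\cite[\S\S1--3, \S7.1]{MO}}.
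\item If $p\ne3$, a semi-symplectic automorphism $c$ of order $3$ has exactly three fixed points, and $L(c)=3$ {\rm\cite[Proposition 4.8, \S7.1, Lemma 7.3]{MO}}.
\end{enumerate}
\end{thm}

In (4), let $z$ be an involution commuting with $c$. The fixed scheme of $cz$ is contained in that of $c$, which is reduced. Therefore
\begin{equation}\label{six}
L(cz)=\#\{\text{fixed points of $c$ which are fixed by $z$}\}\in\{1,3\}.
\end{equation}
If $p\ne2$, every involution is semi-symplectic. Indeed it has a fixed point because $\chi(\cO_S)=1$, and its Jacobian determinant there is $\pm1$.

\subsection{Fibrations}\label{ss:fib}
We refer to \cite{CDL} for the following facts. A primitive nef isotropic vector $f\in N$ is the class of the half-fibers of a genus one fibration $\varphi\colon S\to\P^1$. Reflections in $(-2)$-curves carry any isotropic vector to a unique nef one. If the vector was not nef, this strictly lowers its degree with respect to any ample class. The double fibers of $\varphi$ are as follows (see also \cite[\S2]{KS}).
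\begin{center}
\begin{tabular}{l|l}
$p\ne2$&two, smooth or multiplicative\\
$p=2$, $S$ classical&two, ordinary or additive\\
$p=2$, $S$ singular&one, ordinary or multiplicative\\
$p=2$, $S$ supersingular&one, supersingular or additive
\end{tabular}
\end{center}
In the last two cases $K_S\sim0$. The Jacobian fibration $J$ is a rational surface with the same fiber types as $\varphi$ \cite{LLR}. Its sections act on $S$ by translations, and on a simple fiber they act as on $J$. We shall use the table of Mordell--Weil groups in \cite{OS}, and the fact that torsion sections inject into the product of the component groups. If $J$ is elliptic and has a section of order $p^r$, then its $j$-invariant is a $p^r$-th power, so $p^r\mid n$ for every fiber of type $I_n$.

Put $V=(f^\perp/\Z f)\otimes\Q$, and let $V_0\subset V$ be the span of the fiber components. An automorphism $g$ fixing $f$ has trace $L(g)-4$ on $V$. We have $V/V_0=\Pic^0(S_\eta)\otimes\Q$, where $S_\eta$ is the generic fiber, and this is zero if $\varphi$ is quasi-elliptic. If $\varphi$ is elliptic and $g$ is trivial on the base, then $g$ acts on $V/V_0$ through its {\it linear part}, the induced automorphism of the elliptic curve $J_\eta$.

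\subsection{Some root lattices}\label{ss:lat}
The lattice $N$ has a basis of roots $r_0,\dots,r_9$ with diagram $T_{2,3,7}$: the roots $r_1,\dots,r_9$ form a chain, and $r_0$ is joined to $r_3$. The Weyl group $W$ consists of all isometries preserving the positive cone. Let $f_1$ be the primitive isotropic vector orthogonal to $r_0,\dots,r_8$, and put $f_{j+1}=f_j+r_{10-j}$. Then
\begin{equation}\label{seq}
(f_i,f_j)=1-\delta_{ij},\qquad f_1+\dots+f_{10}=3H,\qquad(H^2)=10,\qquad(H,f_j)=3
\end{equation}
for some $H\in N$. The stabilizer of $H$ in $W$ is $W(A_9)=\fS_{10}$, permuting the $f_j$.

\begin{lem}\label{parabolic}
Let $G\subset\Aut S$ be finite. For a suitable choice of the basis, $N_G$ is spanned by some of the $r_i$, and the pointwise stabilizer of $N^G$ in $W$ is the Weyl group of $N_G$. The discriminant of $N_G$ divides a power of $|G|$.
\end{lem}
\begin{proof}
The lattice $N^G$ contains an ample class. Take a very general real vector of $N^G\otimes\mathbb R$ in the positive cone, and choose the basis so that it lies in the fundamental chamber. Its stabilizer is generated by the reflections in those $r_i$ which are orthogonal to it. These $r_i$ lie in $N_G$, and they span $N_G$ because the stabilizer contains the image of $G$. The last assertion follows from $|G|N\subset N^G+N_G$.
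\end{proof}

For example, a numerically Mathieu $C_3^2$ has $N_G$ of rank $8$ with discriminant a power of $3$. Since $4A_2$ is not a subdiagram of $T_{2,3,7}$, we get
\begin{equation}\label{nine}
N_{C_3^2}\simeq A_8,\ E_8\ \text{ or }\ E_6+A_2.
\end{equation}

\begin{lem}\label{invfib}
A numerically Mathieu action of $G=C_3^2$, $\Hol(C_5)$, $C_8$, $D_{16}$ or $Q_8$ preserves a genus one fibration.
\end{lem}
\begin{proof}
It suffices to find an isotropic vector in $N^G$, since the associated nef vector is again invariant. Averaging $(\ast)$, we see that $N^G$ has rank $3$ for $Q_8$ and rank $2$ otherwise. For $Q_8$ it is indefinite and unimodular at all odd primes. Hence it is isotropic at every place except possibly $2$, and so over $\Q$ by Hilbert reciprocity and the Hasse--Minkowski theorem.

In the other cases we must show that the discriminant of $N_G$ is a square. For $C_3^2$ this is \eqref{nine}. Otherwise $N_G=N_{\langle g\rangle}$ for an element $g$ of order $5$ or $8$. In terms of cyclotomic polynomials, its characteristic polynomial on $N_G$ is $\Phi_5^2$ or $\Phi_2^2\Phi_4\Phi_8$, so $\det(1-g)=25$ or $16$. By \cite[\S2]{Ca}, $g$ is a product of reflections in eight independent roots of $N_G$. Write their Cartan matrix as $U+{}^tU$ with $U$ unipotent triangular. Then $g$ has matrix $-U^{-1}\,{}^tU$, so these roots span a sublattice of discriminant $\det(1-g)$, a square.
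\end{proof}

\section{Actions of $M_{10}$ and $M_9.2$}\label{s:M10}

In this section $p\ne3$. We write $M_9=T{:}Q_8$ with $T=\langle\alpha,\beta\rangle\simeq C_3^2$. The following criterion reduces the construction to a few explicit data.

\begin{prop}\label{criterion}
Suppose that $M_9$ acts effectively on an Enriques surface $S$, and that
\begin{enumerate}
\item[(a)] $M_9$ fixes the class $h$ of an ample, globally generated line bundle with $(h^2)=4$;
\item[(b)] some involution $\iota\in M_9$ preserves a $(-2)$-curve $R$ with $(h,R)=1$;
\item[(c)] $S$ has an involution $\delta$ with $\delta\alpha=\alpha\delta$ and $\delta\beta=\beta^{-1}\delta$.
\end{enumerate}
Then $M_{10}$ and $M_9.2$ have numerically Mathieu actions on $S$.
\end{prop}

\begin{proof}
A line bundle of degree one on an integral curve of arithmetic genus one has a base point. Hence $(h,f)\ge2$ for every isotropic $f$, and $f$ is nef if equality holds.

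{\it Step 1: the lattice.}
The group $T$ lies in the commutator subgroup of $M_9$, so it is semi-symplectic, and it is Mathieu by Theorem~\ref{MO}(4). Since $Q_8$ permutes the nontrivial characters of $T$ transitively, $M_9$ is irreducible on $N_T\otimes\Q$. This excludes $E_6+A_2$ in \eqref{nine}. If $N_T\simeq E_8$, then $h$ lies in a unimodular hyperbolic plane and has degree $1$ on an isotropic vector. Thus $N_T\simeq A_8$.

The three subdiagrams $A_8$ of $T_{2,3,7}$ are conjugate, as one sees inside $A_9$ and $D_9$. So there are ten vectors $f_\infty$, $f_a$ $(a\in\F_3^2)$ as in \eqref{seq} such that $T$ translates the indices $a$ and $N^T=\Z H+\Z f_\infty$. The reflection $s$ in $H-2f_\infty$ exchanges the two isotropic rays of $N^T$. Hence the stabilizer of $N_T$ in $W$ is $\fS_9\times\langle s\rangle$. The positive vectors of square $4$ in $N^T$ are $H-f_\infty$ and $2H-3f_\infty$, and $s$ exchanges them. Applying $s$ to our ten vectors if necessary, we have
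\[
h=H-f_\infty,\qquad s(h)=2h-f_\infty.
\]
By (a), $M_9$ maps to $\fS_9$. The map is injective because every nontrivial normal subgroup contains $T$. So $M_9$ acts on $\F_3^2$ as the usual sharply $2$-transitive affine group, with linear parts in $\SL_2(3)$. We choose the origin so that $\iota=-1$.

{\it Step 2: the involution $\delta$.}
By (c), $\delta$ acts on $N$ as $(d,1)$ or $(d,s)$, where $d$ is affine of determinant $-1$. As $\alpha d$ has no fixed point on $\F_3^2$, we get $L(\alpha\delta)=3$ or $1$ respectively. The group $T$ has no fixed point on $S$, since it does not embed in $\SL_2(k)$. Thus $\beta$ permutes the three fixed points of $\alpha$ cyclically, and $\delta$ fixes just one of them. By \eqref{six}, $\delta$ acts as $(d,s)$. In particular $2h-f_\infty$ is ample.

{\it Step 3: the class of $R$.}
Both $f_a$ and $h-f_a$ are isotropic of degree $2$, hence nef. So $(R,f_a)\in\{0,1\}$. Put $B=\{a\in\F_3^2\mid(R,f_a)=0\}$. By \eqref{seq} we have $|B|=6-2(R,f_\infty)$, and $(R,f_\infty)\le1$ by Step 2. Thus $B$ consists of two, three or four pairs $\pm a$.

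If $|B|=8$, then $R=f_\infty-f_0$. It would have intersection number $-1$ with its translates, which is absurd. If $|B|=6$, then $R=H-\sum_{a\in l}f_a$ for a line $l$, and its orbit gives such a curve for each of the twelve lines. Three parallel lines give a triangle of class $f_\infty$. We would obtain four half-fibers of one fibration, which is again absurd.

Hence $|B|=4$, and we may identify $\F_3^2$ with $\F_9$ so that $B=\{x\mid x^4=1\}$. The $M_9$-orbit of $B$ consists of the $18$ sets $\{(x-a)^4=\pm1\}$. Together with the $12$ lines completed by $\infty$, they are the thirty {\it circles} of $\P^1(\F_9)$. The circles form the Steiner system $\mathrm{St}(3,4,10)$, whose automorphism group is $\mathrm{P\Gamma L}_2(9)$, of order $1440$. The group $M_9$ is the stabilizer of $\infty$ in its subgroup $M_{10}$. For $4$-subsets $C,C'$ of $\P^1(\F_9)$ put $R_C=\sum_{a\in C}f_a-H$. Then
\begin{equation}\label{RC}
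(R_C,R_{C'})=2-|C\cap C'|,\qquad(R_C,H)=2,
\end{equation}
and $(R_C,f_a)$ is $0$ for $a\in C$ and $1$ otherwise. So $R=R_B$, and $R_C$ is a $(-2)$-curve for every circle $C\not\ni\infty$.

{\it Step 4: the fibrations.}
Fix $a\in\F_9$, and let $\varphi_a$ be the fibration given by $f_a$. The twelve circles through $a$ fall into four triples. Circles in one triple meet only at $a$, and circles in different triples meet twice. Each triple has one member through $\infty$, and its three classes $R_C$ add up to $2f_a$. By \eqref{RC}, the fibers of $\varphi_a$ contain four mutually orthogonal configurations $A_2$.

A fiber has degree $4$, so these lie in four different fibers. Each of the four has exactly three components since $\dim V=8$, and is simple since $(h,f_a)=2$. The third components show that $R_C$ is a $(-2)$-curve for all thirty circles. No other $R_C$ is a $(-2)$-curve, because any other $4$-subset meets some circle in three points.

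A quasi-elliptic fibration in characteristic $2$ has no fiber with three components. So $\varphi_a$ is elliptic, and by counting Euler numbers the four fibers have type $I_3$. The Mordell--Weil group is $C_3^2$, and the linear parts are $\pm1$. An automorphism acting trivially on $N$ fixes these twelve components. It is therefore trivial on the base, then a translation, and then the identity. Thus $\Aut S$ acts faithfully on $N$.

{\it Step 5: the two groups.}
By Step 2, an element of $\langle M_9,\delta\rangle$ involves $s$ exactly when its affine part has determinant $-1$. The linear parts form a $2$-Sylow subgroup $SD_{16}$ of $\GL_2(3)$. Hence $\langle M_9,\delta\rangle\simeq M_9.2$, and $H^*(S)$ is its permutation representation on $1+2+9$ letters. This is the one coming from $M_9.2\subset M_{11}$.

Finally let $\Gamma\subset\fS_{10}$ be the stabilizer of $H$ in $\Aut S$. By Step 4 it permutes the circles, so $M_9\subset\Gamma\subset\mathrm{P\Gamma L}_2(9)$. Let $t\ne1$ be a translation of $\varphi_0$. By \eqref{RC}, $t^*H-H$ is orthogonal to all fiber components. It is therefore a multiple of $f_0$, and it vanishes because $t^*H$ and $H$ have the same square. So $t\in\Gamma$. Moreover $t$ rotates some triangle, on whose components $f_\infty$ has degrees $1,1,0$, so $t$ moves $f_\infty$. Thus $\Gamma$ is transitive and $|\Gamma|\ge720$. It follows that $\Gamma$ contains $\mathrm{PSL}_2(9)$, and hence $\mathrm{PSL}_2(9)M_9=M_{10}$. The representation $H^*(S)$ of $M_{10}$ is the permutation representation on $1+1+10$ letters, as required.
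\end{proof}

To apply the criterion, we realize $M_9$ inside the Hessian group in $\PGL_3(k)$. It is generated by the cyclic permutation $\alpha$ of the coordinates, $\beta=\diag(1,\omega,\omega^2)$, the matrix $\gamma=(\omega^{ij})_{0\le i,j\le2}$, and the conjugate $\gamma'$ of $\gamma$ by $\diag(1,\omega,\omega)$. The involution $\iota=\gamma^2$ exchanges the indices $1$ and $2$.

\subsection{Characteristic two}\label{ss:two}
We treat Example~\ref{ex}. Since $x\ne0$ on $X$, the action of $\boldsymbol\alpha_2$ is free and $x$ defines a finite morphism $S\to\P^2$. The quotient of the chart $x_0=1$ of $\P^5$ has coordinates $x_1$, $x_2$, $w_j=y_j+x_jy_0$ $(j=1,2)$ and $v=(y_0+1)^2$. In it, $S$ is defined by
\begin{gather*}
e_0=v+x_1w_2+x_2w_1+x_1x_2,\\
e_1=w_1^2+x_1^2v+w_2+x_2,\qquad e_2=w_2^2+x_2^2v+w_1+x_1.
\end{gather*}
We have $de_1=dw_2+dx_2+x_1^2dv$, $de_2=dw_1+dx_1+x_2^2dv$ and
\[
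de_0+x_1de_1+x_2de_2=(1+x_1^3+x_2^3)\,dv+w_2\,dx_1+w_1\,dx_2 .
\]
At a point of $S$ with $w_1=w_2=0$, either $x_1=x_2=0$ or $x_1^3=x_2^3=1$, and in both cases $1+x_1^3+x_2^3=1$. By cyclic symmetry, $S$ is a smooth surface. The same formulas show that $X$ has isolated singularities, so it is integral. As a complete intersection of three quadrics, $X$ has trivial dualizing sheaf and $\chi(\cO_X)=2$. Since $X\to S$ is a torsor, $K_S\equiv0$ and $\chi(\cO_S)=1$. Hence $S$ is an Enriques surface \cite{BM}.

(a) Let $x^{[2]}=(x_i^2)$ and $q(x)=(x_{i-1}x_{i+1})$ be the gradients of $\sum x_i^3$ and $x_0x_1x_2$, and let $q(x,y)$ be the polarization of $q$. Then $X$ is given by
\[
(x+y)^{[2]}+q(x,y)+q(x)=0 .
\]
Each of the matrices $g=\alpha,\beta,\gamma,\gamma'$ fixes $\sum x_i^3$ and sends $x_0x_1x_2$ to $x_0x_1x_2+b(g)\sum x_i^3$ for some $b(g)\in\F_4$. The same then holds on the group they generate, and $b$ is additive. Differentiating, we obtain
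\[
{}^tg\,(gx)^{[2]}=x^{[2]},\qquad{}^tg\,q(gx)=q(x)+b(g)x^{[2]},\qquad{}^tg\,q(gx,gy)=q(x,y).
\]
Since $q(x,x)=0$, the formula $(x:y)\mapsto\bigl(gx:g(y+\sqrt{b(g)}\,x)\bigr)$ defines an action of $M_9$ on $X$. It commutes with $\boldsymbol\alpha_2$. We take for $h$ the pullback of a line by $S\to\P^2$, a morphism of degree $4$.

(b) The line $(x:y)=(a:b:b:a+b:0:0)$ lies on $X$ and is fixed by $\iota$. Its image $R\subset S$ maps isomorphically onto a line of $\P^2$.

(c) We identify $(x,y)$ with the symmetric matrix
\[
A=\begin{pmatrix}x_0&y_2&y_1\\y_2&x_1&y_0\\y_1&y_0&x_2\end{pmatrix}.
\]
Its adjugate has entries $\tilde x_i=x_{i-1}x_{i+1}+y_i^2$ and $\tilde y_i=y_{i-1}y_{i+1}+x_iy_i$, and $\det A=x_0x_1x_2+\sum x_iy_i^2$. The action of $\boldsymbol\alpha_2$ is given by the vector field $D=\sum x_i\,\partial/\partial y_i$. We have $D\det A=D\tilde x_i=0$, and the equations of $X$ are precisely $D\tilde y_i=\tilde x_i$. In other words, an invertible $A$ lies over $X$ if and only if matrix inversion carries the vector $D_A$ to $D_{A^{-1}}$. This condition is symmetric in $A$ and $A^{-1}$. Also $\det A=a^3$ on the line in (b), so $\det A$ does not vanish identically on $X$. Thus inversion is a birational involution of $X$ preserving $D$. It induces an involution $\delta$ of $S$, biregular because $S$ is minimal. The formulas for $\tilde x_i$ and $\tilde y_i$ give $\delta\alpha=\alpha\delta$ and $\delta\beta=\beta^{-1}\delta$.

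Proposition~\ref{criterion} now applies. The abelianizations of $M_{10}$ and $M_9.2$ are $2$-groups, and so have no nontrivial character in $k^*$. Both actions are therefore Mathieu.

\subsection{Characteristic different from two and three}\label{ss:odd}
Let $\lambda,\mu=1\pm\sqrt3$, and let $S$ be the quotient of
\[
X_{\lambda,\mu}:\ x_i^2-\lambda x_{i-1}x_{i+1}=y_i^2-\mu y_{i-1}y_{i+1}\qquad(i\in\Z/3)
\]
by $\varepsilon\colon(x:y)\mapsto(x:-y)$. By \cite[\S2.1, \S7.1]{MO}, this is an Enriques surface with an involution $\delta$ satisfying (c). By \cite[Lemma 2.1]{MO}, each $g\in M_9$ gives an isomorphism $(x:y)\mapsto(c\,gx:gy)$ from $X_{\lambda,\mu}$ to $X_{g\lambda,g\mu}$. Here $g$ acts on the parameter $\kappa$ of the pencil $\sum z_i^3=3\kappa z_0z_1z_2$, and the constant $c$ is unique up to sign.

The group $M_9$ acts on $\kappa$ through a Klein four group, and $\gamma$ acts by $\kappa\mapsto(\kappa+2)/(\kappa-1)$, with fixed points $\lambda,\mu$. Hence every $g$ preserves $\{\lambda,\mu\}$. When it exchanges $\lambda$ and $\mu$, we compose the isomorphism with $(x:y)\mapsto(y:x)$. This gives an effective action of $M_9$ on $S$, and (a) holds for the class defined by $x\colon S\to\P^2$. For (b) we take the image of the line
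\[
(x:y)=(\mu t:t+\sqrt3:t-\sqrt3:\lambda:1+\sqrt3t:1-\sqrt3t)
\]
of \cite[\S2.2]{MO}, on which $\iota\varepsilon$ acts by $t\mapsto-t$. So $M_{10}$ and $M_9.2$ have numerically Mathieu actions on $S$.

\section{Actions of $\fS_5$, $C_2\times\fA_4$, $C_2\times C_4$ and $SD_{16}$}\label{s:small}

\subsection{The group $\fS_5$ in characteristic two}\label{ss:S5}
Katsura and Kond\=o \cite{KK2} constructed Enriques surfaces with $\Aut S\simeq\fS_5$ whose $(-2)$-curves form the graph of type VII. The symmetry group of this graph is $\fS_5$, and its twenty vertices span $N_\Q$. The action is semi-symplectic because $p=2$. It is faithful on $N$, since a $3$-cycle has $L=3$. Hence its character is determined by the graph. The complex Mathieu action of \cite[\S1.2]{MO} has the same graph, so the present action is Mathieu too.

\subsection{The group $C_2\times\fA_4$ in characteristic two}
Consider the surface
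\[
X:\ (u^2+1)(v^2+1)(w^2+1)+(u^2+1)vw+(v^2+1)wu+(w^2+1)uv=0
\]
in $(\P^1)^3$. The three inversions $\sigma_u\colon u\mapsto1/u$, $\sigma_v$, $\sigma_w$ and the cyclic permutation $c$ of the coordinates generate $C_2\times\fA_4$. This group commutes with the diagonal action of $\boldsymbol\mu_2$, whose eight fixed points are not on $X$. Put $S=X/\boldsymbol\mu_2$.

By symmetry it suffices to check smoothness where $u,v,w$ are finite and $w\ne0$. In the coordinates $a=u/w$, $b=v/w$, $s=w^2$ the equation of $S$ is
\[
F=(a^2s+1)(b^2s+1)(s+1)+s\{(a^2s+1)b+(b^2s+1)a+(s+1)ab\}=0.
\]
We find $F_a=s(b+1)(bs+1)$ and $F_b=s(a+1)(as+1)$. A singular point thus has $u,v\in\{w,1/w\}$, and after inversions $a=b=1$. But $F(1,1,s)=s^3+1$ has simple roots. So $S$ is smooth, and it is an Enriques surface as in \S\ref{ss:two}. At the fixed point $(1,1,1)$, the functions $a,b$ are local coordinates, and $c$ acts by $(a,b)\mapsto(b/a,1/a)$ with Jacobian determinant $1$. Hence the action is semi-symplectic, and $L(c)=3$.

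With $U=u+1/u$ and so on, the equation of $X$ becomes $(VW+1)U=V+W$. Let $K$ be generated by $m$ of the inversions, including $\sigma_u$. The projection of $X/K$ to the last two factors of $(\P^1)^3/K$ is bijective, except that it has a fiber $\P^1$ over each of the $2^{3-m}$ points with $V=W=1$. As $X\to S$ is purely inseparable, $\dim H^*(S)^K$ is the Euler number of $X/K$. It equals $8,6,5$ for $m=1,2,3$. This gives in turn $L(\sigma_u)=L(\sigma_u\sigma_v)=L(\sigma_u\sigma_v\sigma_w)=4$. For $g$ of order $6$ we have $L(g)\equiv L(g^3)\bmod3$, so $L(g)=1$ by \eqref{six}. The action is Mathieu.

\subsection{The group $C_2\times C_4$ in characteristic two}\label{ss:24}
By Katsura and Sch\"utt \cite[Theorems 1.1, 1.2]{KS}, the equation $y^2=tx^4+a_2(t)x+t^7$ defines an Enriques surface, quasi-elliptic over the $t$-line, for every nonzero $a_2$ of degree at most $2$. (In their notation $a_0=a_1=0$, $g_2=1$, $c_1=t$.) Let $S$ be given by
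\[
y^2=F,\qquad F=tx^4+(t^2+t)x+t^7,\qquad dF=(x^4+x+t^6)\,dt+(t^2+t)\,dx .
\]
Choose $c$ with $c^4+c=1$. The maps
\[
g\colon(t,x)\mapsto(t+1,\,x+t+c),\qquad\sigma\colon(t,x)\mapsto(t,\,x+\omega)
\]
commute, and $g^2(t,x)=(t,x+1)$. So they generate $G\simeq C_2\times C_4$. They preserve $dF$, hence change $F$ by squares, and lift uniquely to $S$.

The affine surface has eight nodes, at $t\in\F_2$, $x^4+x=t$, and $G$ permutes them simply transitively. The chart $\eta^2=t+(t^2+t)\xi^3+t^7\xi^4$, where $\xi=1/x$ and $\eta=y/x^2$, is smooth along $\xi=0$. Resolving the nodes therefore gives the relatively minimal model over $t\ne\infty$, which is an open subset of $S$. The eight exceptional curves span a regular representation of $G$ in $N_\Q$. Its orthogonal complement has dimension $2$, and is trivial because it contains the fiber class and the projection of an invariant ample class. Thus $L=4$ on $G\setminus\{1\}$. As $G$ is a $2$-group, the action is Mathieu.

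\subsection{The group $SD_{16}$ in odd characteristic}\label{ss:SD}
This example is needed only for $p=3$. Let $i^2=-1$ and $\zeta^2=i$. For general $r\in k$ put $m=2(r^2-1)/(r^3+r)$ and $a=2/(r^2-2mr-r^{-2})$, and let
\[
\theta(P)=a(P^2-P^{-2})+a(m-2r)(P-P^{-1}).
\]
Then $\theta(1/P)=-\theta(P)$, and $\theta(P)+2=aP^{-2}(P-r)^2(P^2+mP-r^{-2})$ has one double root and two simple roots. Consider the double cover of $\P^1\times\P^1$ given by
\[
w^2=Q^2+Q^{-2}+\theta(P),\qquad P=uv,\quad Q=u/v .
\]
The branch curve has bidegree $(4,4)$ and avoids $\{0,\infty\}^2$. Its singularities are eight nodes, lying over $(P,Q)=(r,\pm1)$ and $(1/r,\pm i)$. The minimal resolution of the cover is a $K3$ surface on which $(u,v,w)\mapsto(-u,-v,-w)$ acts freely. Let $S$ be the quotient, and let $z$, $\tau$, $\nu$ be the automorphisms of $S$ which send $(u,v,w)$ to
\[
(u,v,-w),\qquad(v,u,w),\qquad(\zeta/u,\ 1/(\zeta v),\ iw).
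\]
For $g=\tau\nu$ we have $g^2(u,v,w)=(-iu,iv,-w)$. So $g^4=\nu^2=z$ and $\tau^2=1$ on $S$, and $\langle\tau,\nu\rangle\simeq SD_{16}$.

The surface $S/z$ is the blow-up of $(\P^1\times\P^1)/\pm$ at four points. Hence $N_\Q$ is the sum of three spaces: the span of the two pencils, the span of the four exceptional curves, and the $4$-dimensional $(-1)$-eigenspace of $z$. The traces on them are as follows.
\[
\begin{array}{c|ccccc}
&z&\tau&g^2&\nu&g^{\pm1}\\\hline
\text{pencils}&2&0&2&2&0\\
\text{curves}&4&2&0&0&0\\
z=-1&-4&0&0&0&0
\end{array}
\]
For the last row, note that $\tau$, $g^2$ and $\nu$ are conjugate to their products with $z$, and that $g$ has characteristic polynomial $x^4+1$ there. The action is numerically Mathieu.

\section{Wild automorphisms}\label{s:wild}

Whenever Lemma~\ref{invfib} applies, we fix an invariant fibration $\varphi$ and use the notation of \S\ref{ss:fib}.

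\subsection{Characteristics three and five}
If $p$ is odd, a $p$-group preserving $\varphi$ fixes both double fibers. Hence it is trivial on the base and acts faithfully on the smooth curve $S_\eta$.

\begin{prop}\label{p3}
If $p=3$, then $C_3^2$ has no numerically Mathieu action.
\end{prop}
\begin{proof}
If $J_\eta$ is ordinary, the linear parts are $\pm1$ and there are at most three $3$-torsion points. If it is supersingular, there is no point of order $3$ and the group of linear parts has order dividing $12$. In neither case does $C_3^2$ act faithfully on $S_\eta$.
\end{proof}

\begin{prop}\label{p5}
If $p=5$, then $\Hol(C_5)$ has no Mathieu action, and $\fS_5$ has no numerically Mathieu action.
\end{prop}
\begin{proof}
Let $c$ and $g$ be generators of orders $5$ and $4$ of a numerically Mathieu $\Hol(C_5)$. Then $c$ is the translation by a section of order $5$, so the reducible fibers are $I_5,I_5$ \cite{OS}. The other singular fibers have total Euler number $2$, and none has type $I_1$. Thus there is just one, of type $II$, and it is simple.

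Since $j$ is not constant, an automorphism trivial on the base conjugates $c$ to $c^{\pm1}$. Hence $g$ is nontrivial on the base. On the other hand $g^2$ preserves three fibers and inverts $c$, so it is trivial on the base with linear part $-1$. Now $g$ has a fixed point on the smooth locus $\mathbb A^1$ of the fiber $II$. The eigenvalues there are $-1$ across the fiber and a square root of $-1$ along it. So $g$ acts on $H^0(2K_S)$ by $-1$. This proves the first assertion. The second follows because $\fS_5\supset\Hol(C_5)$ is generated by involutions, which are semi-symplectic.
\end{proof}

\subsection{Two-groups in characteristic two}
For the rest of this section $p=2$. An involution of $\P^1$ then has exactly one fixed point, and $\PGL_2(k)$ has no element of order $4$ or $6$.

\begin{lem}\label{four}
Let $u$ be an automorphism of order $4$ which preserves every fiber of $\varphi$. Then $\varphi$ is elliptic, and one of the following holds.
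\begin{enumerate}
\item[(A)] $u^2$ has linear part $-1$, all smooth fibers are supersingular, and there is exactly one singular fiber, which is additive.
\item[(B)] $J_\eta$ is ordinary, $u$ is the translation by a section $P$, and the reducible fibers are $(I_4,I_4,III)$, $(I_8,III)$ or $(I_4,I_1^*)$. In the first case $P$ generates each of the three component groups.
\end{enumerate}
\end{lem}
\begin{proof}
The automorphism group $\mathbb G_a\rtimes\mathbb G_m$ of a cuspidal cubic has no element of order $4$, so $\varphi$ is elliptic. An automorphism with linear part $-1$ is an involution. Hence the linear part of $u$ has order $4$ or $1$.

In the former case $J$ has a minimal equation $y^2+a_3y=x^3+a_2x^2+a_4x+a_6$, with binary forms $a_i$ of degree $i$ and discriminant $a_3^4$. The linear part sends $(x,y)$ to $(x+s^2,y+sx+s')$, where $s\ne0$ and $s^4=a_3s$. So $a_3$ is the cube of a linear form, and (A) follows.

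In the latter case $J_\eta$ is ordinary and its $2$-primary torsion is cyclic. By \cite{OS} the root lattice of the fibers is $2A_3+A_1$, $A_7+A_1$ or $A_3+D_5$, and $I_2$ is excluded by \S\ref{ss:fib}. For $(I_4,I_4,III)$, the local contributions to the height of $P$ must be $(\frac34,\frac34,\frac12)$ or $(1,1,0)$. The second is impossible, because $2P$ would meet all identity components.
\end{proof}

In case (B), an automorphism of $2$-power order which is nontrivial on the base preserves only one fiber. If one exists, the reducible fibers are $(I_4,I_4,III)$ and it exchanges the two $I_4$.

\begin{prop}\label{supersingular}
If $G=C_8$ or $Q_8$ has a numerically Mathieu action on $S$, then $S$ is supersingular. For $G=C_8=\langle g\rangle$, every invariant fibration has reducible fibers $(I_4,I_4,III)$, the two $I_4$ are exchanged by $g$, and $g^2$ is a translation.
\end{prop}
\begin{proof}
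\noindent{\bf Case $G=C_8$.} The characteristic polynomial of $g$ on $V$ is $\Phi_2^2\Phi_4\Phi_8$, so $V^g=0$. Apply Lemma~\ref{four} to $u=g^2$. In case (A) the $4$-dimensional space $V^{g^4}$ lies in $V_0$. The singular fiber then has components of different multiplicities, which contradicts $V^g=0$. So we are in case (B). As $J$ has no section of order $8$, $g$ is nontrivial on the base. This proves the second assertion.

The square $g^2$ preserves both components of the fiber $III$, whereas $P$ exchanges them on $J$. Therefore this fiber is double. It is additive, so $S$ is not singular. A second double fiber would also be preserved by $g$, so $S$ is not classical.

\noindent{\bf Case $G=Q_8$.} On an ordinary curve of genus one, automorphisms of order $4$ are translations and commute. So if $J_\eta$ is ordinary, $G$ is nontrivial on the base.

Suppose that $S$ is singular. The Hasse invariant of $J$ is a linear form which does not vanish at the double fiber. Thus $J_\eta$ is ordinary, while $G$ fixes two points of the base and is trivial on it. This is a contradiction.

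Suppose that $S$ is classical. Then $G$ acts on the base through its permutation of the two double fibers, so Lemma~\ref{four} applies to some $u\in G$. Case (A) leaves room for only one double fiber. In case (B), $G$ exchanges the double fibers, and the reducible fibers are $(I_4,I_4,III)$. All three are simple: the first two are multiplicative and the last is invariant. Hence the trace of $u$ on $V$ is $-1-1-1+1=-2$, which contradicts $L(u)=4$.
\end{proof}

The groups $D_{16}$ and $SD_{16}$ are distinguished by the following argument of Cayley--Bacharach type.

\begin{lem}\label{CB}
If $K_S\sim0$, an involution $\tau$ with $L(\tau)=4$ cannot have exactly one fixed point.
\end{lem}
\begin{proof}
Suppose that it does. Let $\pi\colon S\to Y=S/\tau$ be the quotient, and $o\in Y$ the image of the fixed point. We use Artin's description \cite{Ar} of an isolated fixed point. There are formal coordinates $u,v$ such that the invariant ring is $k[[x,y,z]]$ modulo one relation, where
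\[
x=u\cdot\tau u,\qquad y=v\cdot\tau v,\qquad z=u\cdot\tau v+v\cdot\tau u,
\]
and such that $a=u+\tau u$ and $b=v+\tau v$ lie in $k[[x,y]]$. The ideal $(a,b)$ of $k[[u,v]]$ defines the fixed scheme, so it has colength $L(\tau)=4$. Since $k[[u,v]]$ is free of rank $4$ over $k[[x,y]]$, we get $(a,b)=(x,y)$ in $k[[x,y]]$. As $a,b,z$ are traces, the map $1+\tau$ gives an exact sequence
\[
0\to\cO_Y\to\pi_*\cO_S\to\mathfrak m_o\to0,
\]
where $\mathfrak m_o$ is the ideal sheaf of $o$.

The $2$-form of $S$ is $\tau$-invariant and $\pi$ is \'etale outside $o$. Hence the normal surface $Y$ has trivial dualizing sheaf. By Serre duality, $\Ext^2(k(o),\cO_Y)\to\Ext^2(\cO_Y,\cO_Y)$ is dual to $H^0(\cO_Y)\to k(o)$, and so is injective. Thus our extension is pulled back from $\Ext^1(\cO_Y,\cO_Y)$, and it splits near $o$. This is impossible, because $\pi_*\cO_S$ has depth $2$ at $o$ and $\mathfrak m_o$ has depth $1$.
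\end{proof}

\begin{prop}\label{D16}
$D_{16}$ has no numerically Mathieu action in characteristic $2$.
\end{prop}
\begin{proof}
Let $g\in D_{16}$ have order $8$. Proposition~\ref{supersingular} describes the invariant fibration and gives $K_S\sim0$. The group acts on the base through its permutation of the two fibers $I_4$. So some $\sigma\notin\langle g\rangle$ is trivial on the base, and the involution $\tau=\sigma g$ exchanges the two $I_4$.

Since $\sigma$ inverts the translation $g^2$, it acts by $-1$ on the line $V/V_0$. So does $g$, as $V^g=0$. Hence $\tau$ has trace $1$ on $V/V_0$. It has trace $0$ on $V$, and on the span of the components of the two $I_4$. It must therefore exchange the two components of the fiber $III$. Their common point is then the only fixed point of $\tau$, contrary to Lemma~\ref{CB}.
\end{proof}

\subsection{The group $\SL_2(3)$ in characteristic two}
Let $\pi\colon X\to S$ be the normalization of the canonical double cover. Every automorphism of $S$ has one or two lifts to $X$. For a half-fiber $F$ of $\varphi$ we have $H^1(\cO_S(F))=0$ and $h^0(F)=h^0(F+K_S)=1$, so $\pi^*F$ moves in a pencil. Consequently the Stein factorization of $\varphi\pi$ consists of a morphism $\tilde\varphi\colon X\to\P^1$ with fiber class $\pi^*F$ and a map $\P^1\to\P^1$ of degree $2$. The surface $X$ is birational to the base change of $S$ by the latter.

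\begin{lem}\label{pencils}
Let $n=3$ or $4$, and let $\varphi_1,\dots,\varphi_n$ be fibrations whose half-fiber classes satisfy $(f_i,f_j)=1$ for $i\ne j$ and have ample sum. If an involution $z$ has a lift $\tilde z$ with $\tilde\varphi_j\tilde z=\tilde\varphi_j$ for all $j$, then $N^z$ has rank at most $n+1$.
\end{lem}
\begin{proof}
The map $(\tilde\varphi_1,\tilde\varphi_2)$ has degree $2$, so it identifies $Z=X/\tilde z$ birationally with $\P^1\times\P^1$. The $\tilde\varphi_j$ descend to pencils on $Z$ with mutual intersection numbers $1$, and they define a finite morphism $Z\to(\P^1)^n$. For $j\ge3$ the $j$-th pencil has bidegree $(1,1)$ on $\P^1\times\P^1$, and so has two simple base points, possibly infinitely near. If $n=4$, the third and fourth pencils share one base point. Blowing up $n-1$ points thus resolves all the pencils, and the resulting surface maps onto $Z$. Hence $\operatorname{rank}N^z\le\rho(Z)\le n+1$.
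\end{proof}

\begin{prop}\label{SL23}
$G=\SL_2(3)$ has no numerically Mathieu action in characteristic $2$.
\end{prop}
\begin{proof}
Assume that it has one, and let $z$ be the central involution.

{\it Step 1: the lattice.}
From $(\ast)$ we get $N_\Q=\Q\oplus U_2\oplus U_3\oplus U_4$, with $U_d$ irreducible over $\Q$ of dimension $d$. Here $U_2$ comes from $G/Q_8\simeq C_3$, $U_3$ comes from $G/\langle z\rangle\simeq\fA_4$, and $z=-1$ on $U_4$. By Lemma~\ref{parabolic}, $N_G$ is one of
\begin{gather*}
A_9,\quad D_9,\quad A_1+A_8,\quad A_1+A_2+A_6,\quad A_4+A_5,\\
D_5+A_4,\quad E_6+A_3,\quad E_7+A_2,\quad E_8+A_1 .
\end{gather*}
A summand $A_m$ gives a transitive action of $G$ on $m+1$ letters, so $m\ne1,4,9$. For $D_9$, the space $N_G\otimes\Q$ would be a sum of representations induced from characters with values $\pm1$. By Frobenius reciprocity, the one containing $U_2$ would be induced from a trivial character, and would have an invariant vector. So $N_G=E_{10-n}+A_{n-1}$ with $n=3$ or $4$.

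In the notation of \S\ref{ss:lat}, the vectors $f_1,\dots,f_n$ are orthogonal to $E_{10-n}$, and $G$ permutes them transitively. Their sum $h$ is ample because $N^G$ has rank one. Every isotropic vector has degree at least $n-1=(h,f_j)$, so the $f_j$ are nef. Let $\varphi_j$ be the corresponding fibrations.

{\it Step 2: $z$ is nontrivial on the base of $\varphi_1$.}
Otherwise base change gives a lift $\tilde z$ with $\tilde\varphi_1\tilde z=\tilde\varphi_1$. The group $G$ permutes the lifts of $z$ by conjugation, and it has no subgroup of index $2$. So $\tilde z$ commutes with the lifts of $G$, and $\tilde\varphi_j\tilde z=\tilde\varphi_j$ for all $j$. Since $N^z$ has rank $6$, this contradicts Lemma~\ref{pencils}.

If $n=3$, then $Q_8$ fixes $f_1$, and $z$, being a square in $Q_8$, is trivial on the base. Hence $n=4$ and $E_6\otimes\Q=U_2\oplus U_4$. The stabilizer of $f_1$ is $\langle z\rangle\times\langle c\rangle$ with $c$ of order $3$. As $\PGL_2(k)$ has no element of order $6$, $c$ is trivial on the base of $\varphi=\varphi_1$. The characteristic polynomial of $zc$ on $V$ is $\Phi_2^2\Phi_3^2\Phi_6$.

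{\it Step 3: $c$ is trivial on $V/V_0$.}
Otherwise its linear part has order $3$, and $V^c=V_0^c$. This space is a direct sum over the fibers, each summand being the permutation representation on the $c$-orbits of components modulo a trivial line. Since $z$ preserves only one fiber, its trace on $V^c$ is at least $-1$. But the characteristic polynomial shows that this trace is $-2$.

{\it Step 4.}
It follows that $\Phi_6$ occurs in $V_0$. So some fiber component $R$ has $zR\ne R$ and $cR\ne R$. Put $d_j=(R,f_j)\ge0$. Then $d_1=0$ and
\[
0<(h,R)=d_2+d_3+d_4=(R+cR+c^2R,f_2)\le(2f_1,f_2)=2 .
\]
Write $R=v+a+b$ with $v$ in the span of the $f_j$, $a\in U_2$ and $b\in U_4$. Then $(v^2)=\frac13(\sum d_j)^2-\sum d_j^2$, and this is at least $(R^2)=-2$. Hence $(d_j)$ is a permutation of $(0,1,0,0)$ or $(0,1,1,0)$, and in both cases
\[
(v^2)=-\tfrac23,\qquad(a^2)+(b^2)=-\tfrac43 .
\]
We have $b\ne0$ because $zR\ne R$, and $a\ne0$ because $(R,zR)=-2-2(b^2)$ is an integer. So no element of order $2$ or $3$ preserves $R$. On the other hand, the stabilizer of $v$ in $G$ has order $m=6$ or $4$. Its orbit through $R$ consists of $m$ distinct $(-2)$-curves, whose sum $D$ satisfies
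\[
-2m\le(D^2)\le m^2(v^2)=-\tfrac23m^2 .
\]
This forces $m\le3$, a contradiction.
\end{proof}

\section{Finite groups with numerically Mathieu actions}\label{s:group}

In this section $p$ is arbitrary, and $G$ has a numerically Mathieu action on $S$. Since there is an invariant ample class, $\dim H^*(S)^G\ge3$. This excludes elements of order $11$, so $|G|$ divides $720$ by Theorem~\ref{MO}(2).

\begin{lem}\label{forbidden}
$G$ has no subgroup isomorphic to $Q_{12}$, $Q_{16}$, $D_{16}$ or $\SL_2(3)$.
\end{lem}
\begin{proof}
Let $g$ be an element of order $n=6$ or $8$ in $Q_{2n}$. By $(\ast)$, the eigenvalues $e^{\pm2\pi i/n}$ of $g$ on $H^*(S)$ are simple. Their eigenvectors would span a faithful real representation of $Q_{2n}$ of dimension $2$. But finite subgroups of $\GL_2(\mathbb R)$ are cyclic or dihedral.

For $p=2$ the other two groups are excluded by Propositions~\ref{D16} and~\ref{SL23}. Let $p\ne2$. Then $D_{16}$, which is generated by involutions, and the commutator subgroup $Q_8$ of $\SL_2(3)$ would have tame Mathieu actions. Neither embeds in $\fS_6$, contrary to Theorem~\ref{MO}(1).
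\end{proof}

\begin{prop}\label{groups}
Let $P$ be a $2$-Sylow subgroup of $G$. If $P$ embeds in $\fS_6$, then $G$ is contained in one of the groups $(\ast\ast)$. Otherwise $G$ is one of the seven groups in Theorem~\ref{main3}.
\end{prop}
\begin{proof}
The first assertion follows from Theorem~\ref{MO}(2) and Lemma~\ref{forbidden}. Suppose that $P$ does not embed in $\fS_6$. If $|P|\le8$, then $P\simeq C_8$ or $Q_8$. If $|P|=16$ and $P$ has $m$ elements of order $8$, then $\dim H^*(S)^P=(72-2m)/16$, so $m\equiv4\bmod8$. The groups of order $16$ and exponent $8$ with this property are $D_{16}$, $Q_{16}$ and $SD_{16}$. By Lemma~\ref{forbidden} we conclude that
\[
P\simeq C_8,\ Q_8\ \text{ or }\ SD_{16}.
\]

\noindent{\bf Case: $G$ is not solvable.} Then $G$ has a composition factor $\fA_5$ or $\fA_6$, and the order of its solvable radical divides $12$. An element of order $5$ centralizes the radical, which is therefore trivial by $(\ast)$. So $G$ is $\fA_5$, $\fS_5$, $\fA_6$, $\fS_6$, $\PGL_2(9)$ or $M_{10}$. Only $M_{10}$ has the required $P$.

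If $G$ is solvable, its Fitting subgroup $F$ contains its own centralizer.

\noindent{\bf Case: $|F|$ is odd.} There is no element of order $9$ or $15$, so $F\simeq C_3$, $C_5$ or $C_3^2$. As $P$ acts faithfully on $F$, we have $F\simeq C_3^2$. Then $G/F\subset\GL_2(3)$ has order prime to $3$, and $G=C_3^2{:}P$. The subgroups of $\GL_2(3)$ isomorphic to $P$ are conjugate, so $G$ is $C_3^2{:}C_8$, $M_9$ or $M_9.2$.

\noindent{\bf Case: $|F|$ is even.} A normal subgroup of $P$ is cyclic, $D_8$, $Q_8$ or $SD_{16}$, and so has cyclic center. Hence $G$ has a central involution. Then $5\nmid|G|$ by $(\ast)$, and $9\nmid|G|$ because the average of $(\ast)$ over $C_2\times C_3^2$ is $8/3$. Suppose that $G$ has an element $c$ of order $3$. If $c\in F$, then $\langle c\rangle$ is normal and is centralized by a subgroup of index at most $2$ in $P$. This produces an element of order $12$. If $c\notin F$, then $F$ is a normal subgroup of $P$ on which $c$ acts nontrivially. So $F\simeq Q_8$ and $\langle F,c\rangle\simeq\SL_2(3)$. Both are impossible, and $G=P$.
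\end{proof}

\section{Proofs of the theorems}\label{s:proof}

We need two observations about the groups in Proposition~\ref{groups}; the $25$ subgroups of $(\ast\ast)$ are listed in \cite[\S6.2]{MO}.

First, seven of the $25$ have order divisible by $9$, namely $\fA_6$ and six subgroups of $N_{72}$. The other $18$ are contained in $\fS_5$, $C_2\times\fA_4$ or $C_2\times C_4$. The groups in Theorem~\ref{main3} are contained in $M_{10}$ or $M_9.2$, and those of order not divisible by $9$ are contained in $SD_{16}$.

Second, every subgroup of $\fS_5$ other than $\fS_5$ and $\Hol(C_5)$ embeds in $\fA_6$ or $N_{72}$. The group $\Hol(C_5)$ is the normalizer of a $5$-Sylow subgroup of $M_{10}$.

\begin{proof}[Proof of Theorem~\ref{main2}]
Condition (1) is necessary by Proposition~\ref{groups}, and (2) by Propositions~\ref{p3} and~\ref{p5}. Conversely, for $p=2$ the five groups act by \S\ref{ss:two} and \S\S\ref{ss:S5}--\ref{ss:24}. For $p\ne2$, by the observations above, it suffices to combine Theorem~\ref{MO}(3) with \S\ref{ss:odd} when $p\ne3$, and with \S\ref{ss:SD} when $p=3$.
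\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $p=2$ the five actions just used are Mathieu, so the assertion follows from Theorem~\ref{main2}. Let $p\ne2$, and let $G$ have a Mathieu action. A $2$-Sylow subgroup of $G$ is tame, so it embeds in $\fS_6$ by Theorem~\ref{MO}(1). By Proposition~\ref{groups}, $G$ is contained in one of the groups $(\ast\ast)$. If $p=3$, then $9\nmid|G|$ by Proposition~\ref{p3}. If $p=5$, then $G$ is neither $\Hol(C_5)$ nor $\fS_5$ by Proposition~\ref{p5}. The two observations now place $G$ in the table. The converse is Theorem~\ref{MO}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The list follows from Theorem~\ref{main} and Proposition~\ref{groups}. Each of the seven groups contains $C_8$ or $Q_8$, so Proposition~\ref{supersingular} gives the last assertion.
\end{proof}

\begin{thebibliography}{OSch}
\bibitem[Ar]{Ar} M. Artin, Wildly ramified $\Z/2$ actions in dimension two, Proc. Amer. Math. Soc. {\bf52} (1975), 60--64.
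\bibitem[BM]{BM} E. Bombieri and D. Mumford, Enriques' classification of surfaces in char. $p$, III, Invent. Math. {\bf35} (1976), 197--232.
\bibitem[BH]{BH} S. Brandhorst and T. Hofmann, Finite subgroups of automorphisms of K3 surfaces, arXiv:2112.07715.
\bibitem[Ca]{Ca} R. W. Carter, Conjugacy classes in the Weyl group, Compositio Math. {\bf25} (1972), 1--59.
\bibitem[CDL]{CDL} F. Cossec, I. Dolgachev and C. Liedtke, {\it Enriques Surfaces I}, second edition, Springer.
\bibitem[DK]{DK} I. Dolgachev and J. Keum, Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic, Ann. of Math. {\bf169} (2009), 269--313.
\bibitem[KK1]{KK1} T. Katsura and S. Kond\=o, A 1-dimensional family of Enriques surfaces in characteristic 2 covered by the supersingular K3 surface with Artin invariant 1, arXiv:1411.3079.
\bibitem[KK2]{KK2} T. Katsura and S. Kond\=o, On Enriques surfaces in characteristic 2 with a finite group of automorphisms, arXiv:1512.06923.
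\bibitem[KS]{KS} T. Katsura and M. Sch\"utt, Normal forms for quasi-elliptic Enriques surfaces and applications, \'Epijournal G\'eom. Alg\'ebrique {\bf8} (2024), Article 8.
\bibitem[KOZ]{KOZ} J. Keum, K. Oguiso and D.-Q. Zhang, The alternating group of degree 6 in the geometry of the Leech lattice and K3 surfaces, Proc. London Math. Soc. {\bf90} (2005), 371--394.
\bibitem[Ko]{Ko} S. Kond\=o, Classification of Enriques surfaces covered by the supersingular K3 surface with Artin invariant 1 in characteristic 2, arXiv:1812.02020.
\bibitem[LLR]{LLR} Q. Liu, D. Lorenzini and M. Raynaud, N\'eron models, Lie algebras, and reduction of curves of genus one, Invent. Math. {\bf157} (2004), 455--518.
\bibitem[Mu]{Mu} S. Mukai, Finite groups of automorphisms of K3 surfaces and the Mathieu group, Invent. Math. {\bf94} (1988), 183--221.
\bibitem[MO]{MO} S. Mukai and H. Ohashi, Finite groups of automorphisms of Enriques surfaces and the Mathieu group $M_{12}$, arXiv:1410.7535.
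\bibitem[OS]{OS} K. Oguiso and T. Shioda, The Mordell--Weil lattice of a rational elliptic surface, Comment. Math. Univ. St. Pauli {\bf40} (1991), 83--99.
\bibitem[Oh]{Oh} H. Ohashi, Bi-canonical representations of finite automorphisms acting on Enriques surfaces, arXiv:1504.00728.
\bibitem[OSch]{OSch} H. Ohashi and M. Sch\"utt, Finite symplectic automorphism groups of supersingular K3 surfaces, arXiv:2405.06341.
\bibitem[WZ]{WZ} B. Wang and Z. Zheng, Finite symplectic automorphism groups of K3 surfaces in characteristic seven, arXiv:2610.25251.
\end{thebibliography}
\end{document}
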